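\documentclass[a4paper,10pt]{article}

\usepackage[a4paper,body={15cm,24cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eee}{\mathbb{E}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Nonzero-sum stochastic impulse games:\\ a short proof of the verification theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

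\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the verification theorem of A\"id, Basei, Callegaro, Campi and Vargiolu for two-player nonzero-sum impulse games, under the original assumptions. The earlier proof establishes an It\^o identity for a non-smooth function of the controlled process, by means of an external approximation theorem. We show that this identity can be dispensed with. A one-sided estimate for a single convolution is enough, and the only stochastic calculus needed is It\^o's formula for a test function of the uncontrolled diffusion. The argument also covers degenerate diffusions which spend positive time on the free boundary.
\medskip\\
\textbf{AMS classification:} 91A15, 93E20.
\end{abstract}

\section{Introduction}

This article is concerned with the verification theorem of A\"id, Basei, Callegaro, Campi and Vargiolu \cite[Thm.~3.3]{ABCCV}. Two players act on a diffusion $X$ by impulses. Player $i$ chooses an open set, waits while $X$ stays in it, and moves $X$ when it leaves. She collects a running payoff, a payment at every intervention of either player, and a terminal payoff. The theorem says that a sufficiently regular solution $(V_1,V_2)$ of a system of quasi-variational inequalities (QVIs) yields a Nash equilibrium with payoffs $V_1,V_2$. The difficulty is that $V_i$ is only $C^1$ across the boundary of the continuation region $\dd_i$ of player $i$, and only continuous across that of her opponent.

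The proof in \cite{ABCCV} starts from the approximation theorem in \cite[App.~D]{Oksendal}. This provides smooth functions $V_{i,n}\to V_i$ such that $\aaa V_{i,n}$ is locally bounded and converges to $\aaa V_i$ away from $\partial\dd_i$, where $\aaa$ is the generator of the diffusion. It\^o's formula with jumps is applied to $V_{i,n}(X)$, a passage to the limit gives the same identity for $V_i(X)$, and the QVIs are used afterwards. These properties of $V_{i,n}$ justify the limit when $X$ spends no time on $\partial\dd_i$, a condition which does not follow from the hypotheses of the theorem.

\vspace{0.4cm}

Our contribution is a proof which avoids that identity. We use the differential inequality first, and find on each compact set a test function $w$ with
\begin{equation}\label{intro}
|w-V_i|\le\eps,\qquad\qquad \aaa w-\rho_i w+f_i\le\eps ,
\end{equation}
where $\rho_i$ is the discount rate and $f_i$ the running payoff. This takes a one-dimensional integration by parts and one convolution. We then follow a single process $G$, the payoff collected so far plus the discounted value of $V_i$. By the QVIs, $G$ cannot jump upwards. By \eqref{intro}, it does not increase in mean between two interventions. Adding up the increments proves the theorem.

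Hence the approximation theorem, the convergence of the generators and It\^o's formula for discontinuous processes are no longer needed. Since \eqref{intro} holds on $\partial\dd_i$ as well, the time spent there plays no role. The two players and their simultaneous interventions are treated together, and no result of \cite{ABCCV} is invoked.

\vspace{0.4cm}

As for the literature, the method of \cite{ABCCV} comes from single-player problems, see \cite[Thm.~10.4.1]{Oksendal} and \cite[Ch.~6]{OksendalSulem}. The same approximation is used in \cite{BaseiCaoGuo} for $N$ players and in \cite{CampiDeSantis} for a game between a controller and a stopper, while \cite{AidBenAjmia} assumes smooth solutions. We are not aware of an earlier proof of the full theorem along different lines. An It\^o formula for piecewise $C^2$ functions is proved in \cite{CaiDeAngelis}; like \cite[Thm.~10.4.1]{Oksendal}, it assumes that no time is spent on the interface.

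The tools we use are classical, and only their combination into a proof of this theorem is claimed here. Convolution also underlies \cite[App.~D]{Oksendal}. Mollifying a differential inequality is the device of Fleming and Soner \cite[Ch.~VIII, Thm.~4.1]{FlemingSoner} in singular control, used for a degenerate diffusion in \cite[Thm.~3.1]{DeAngelis}. The process $G$ is the usual one in the martingale optimality principle, and arguing from one intervention to the next is familiar in single-player impulse control, see for instance \cite{Christensen}.

\vspace{0.4cm}

Section \ref{sec:game} describes the game. Section \ref{sec:ver} contains the QVIs, the theorem and its proof. Section \ref{sec:example} gives a game where the state can remain on the free boundary, and Section \ref{sec:concl} collects some final comments.

\section{Nonzero-sum stochastic impulse games}
\label{sec:game}

We recall here the model of \cite[Sect.~2]{ABCCV}. Throughout, $i\in\{1,2\}$ is a player and $j$ is her opponent.

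Let $W$ be a multidimensional Brownian motion on a filtered probability space satisfying the usual conditions. In the absence of interventions, the state follows
\begin{equation}\label{SDE}
dY_s=b(Y_s)\,ds+\sigma(Y_s)\,dW_s
\end{equation}
in $\rr^d$, with $b,\sigma$ globally Lipschitz. The game is played in an open set $S\subseteq\rr^d$. Player $i$ has a non-empty set of impulses $Z_i\subseteq\rr^{l_i}$, a discount rate $\rho_i>0$, and continuous functions
\[
\Gamma^i:S\times Z_i\to S,\quad f_i:S\to\rr,\quad h_i:\partial S\to\rr,\quad
\phi_i:S\times Z_i\to\rr,\quad \psi_i:S\times Z_j\to\rr .
\]
They give, in this order, the state after her intervention, her running payoff, her terminal payoff, and what she receives when she intervenes and when her opponent does. A \emph{strategy} $\vphi_i=(\cc_i,\xi_i)$ consists of an open set $\cc_i\subseteq S$ and a continuous map $\xi_i:S\to Z_i$.

\begin{defn}\label{def:process}
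Given $x\in S$ and strategies $\vphi_1,\vphi_2$, set $\tau_0=0$ and $x_0=x$. At stage $k\ge1$, let $Y$ solve \eqref{SDE} from the state $x_{k-1}$ at time $\tau_{k-1}$, and put
\[
\theta_O=\inf\{s>\tau_{k-1}:Y_s\notin O\},\qquad
\tau_k=\theta_{\cc_1}\wedge\theta_{\cc_2},\qquad X=Y\ \text{ on }[\tau_{k-1},\tau_k[ .
\]
\begin{itemize}
\item[-] If $\tau_k<\theta_S$, player $m_k$ intervenes, where $m_k=1$ if $\theta_{\cc_1}\le\theta_{\cc_2}$ and $m_k=2$ otherwise. The state before the intervention, the impulse and the new state are
\[
y_k=Y_{\tau_k},\qquad \zeta_k=\xi_{m_k}(y_k),\qquad x_k=\Gamma^{m_k}(y_k,\zeta_k).
\]
\item[-] If $\tau_k=\theta_S$, the game ends after $\bar k=k-1$ interventions, and $\tau_l=\tau_S:=\theta_S$ for all $l\ge k$.
\end{itemize}
If the second case never occurs, we set $\bar k=\infty$ and $\tau_S=\lim_k\tau_k$.
\end{defn}

The definition of $\theta_O$, the continuity of $Y$ and the openness of $\cc_1,\cc_2$ give
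\begin{equation}\label{rules}
X_s\in\cc_1\cap\cc_2\ \text{ for }\tau_k<s<\tau_{k+1},
\qquad\qquad
y_k\in S\setminus\cc_{m_k}\ \text{ for }1\le k\le\bar k .
\end{equation}
At the $k$-th intervention, player $i$ receives $g^i_k=\phi_i(y_k,\zeta_k)$ if $m_k=i$, and $g^i_k=\psi_i(y_k,\zeta_k)$ if $m_k=j$. Her payoff is $J^i(x;\vphi_1,\vphi_2)=\eee[\Pi^i]$, where
\begin{equation}\label{payoff}
\Pi^i=\int_0^{\tau_S}e^{-\rho_is}f_i(X_s)\,ds+\sum_{1\le k\le\bar k}e^{-\rho_i\tau_k}g^i_k
+e^{-\rho_i\tau_S}h_i(X_{\tau_S})\ind_{\{\tau_S<\infty\}} .
\end{equation}

\begin{defn}\label{def:adm}
The pair $(\vphi_1,\vphi_2)$ belongs to the set $\Phi_x$ of $x$-admissible pairs if:
\begin{enumerate}
\item for $i\in\{1,2\}$, the three terms in \eqref{payoff} are integrable when $f_i,g^i_k,h_i$ are replaced by their absolute values;
\item $\sup_{t<\tau_S}|X_t|$ has finite moments of all orders;
\item interventions accumulate only at the end of the game, where $X$ does not jump: almost surely, $\tau_k<\tau_S$ for each intervention and, if $\tau_S<\infty$, then $X_t$ tends to a point $X_{\tau_S}\in\partial S$ as $t\uparrow\tau_S$.
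\end{enumerate}
A pair $(\vphi_1^*,\vphi_2^*)\in\Phi_x$ is a Nash equilibrium if
\[
J^1(x;\vphi_1,\vphi_2^*)\le J^1(x;\vphi_1^*,\vphi_2^*),\qquad
J^2(x;\vphi_1^*,\vphi_2)\le J^2(x;\vphi_1^*,\vphi_2^*),
\]
whenever the pair on the left-hand side is in $\Phi_x$.
\end{defn}

We keep $X$ constant after $\tau_S$.

\begin{remark}
We have listed the interventions of both players in one sequence. The state $y_k$ is denoted by $X_{\tau^-}$ in \cite{ABCCV}; if several interventions occur at the same time, each starts from the state left by the previous one. Condition 3 is automatic when $\bar k<\infty$. When $\bar k=\infty$, it spells out the conventions of \cite[Def.~2.2 and 2.5]{ABCCV} and the accompanying comments. In condition 2, \cite{ABCCV} takes the supremum over all $t\ge0$. Our version can only enlarge $\Phi_x$, and so can only strengthen the theorem.
\end{remark}

\section{The verification theorem}
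\label{sec:ver}

We first write down the QVIs (Section \ref{ssec:qvi}), and then state and prove the theorem (Section \ref{ssec:proof}).

\subsection{The system of quasi-variational inequalities}
\label{ssec:qvi}

Let $V_1,V_2:\overline S\to\rr$, and suppose that there are measurable maps $\delta_i:S\to Z_i$ such that
\begin{equation}\label{delta}
\{\delta_i(y)\}=\argmax_{\delta\in Z_i}\big\{V_i(\Gamma^i(y,\delta))+\phi_i(y,\delta)\big\},\qquad y\in S.
\end{equation}
Define
\begin{align*}
\mm_iV_i(y)&=V_i\big(\Gamma^i(y,\delta_i(y))\big)+\phi_i(y,\delta_i(y)), &
\dd_i&=\{y\in S:\mm_iV_i(y)<V_i(y)\},\\
\hh_iV_i(y)&=V_i\big(\Gamma^j(y,\delta_j(y))\big)+\psi_i(y,\delta_j(y)), &
\aaa v&=b\cdot\nabla v+\tfrac12\tr(\sigma\sigma^tD^2v).
\end{align*}
The system reads, for $i\in\{1,2\}$,
\begin{subequations}\label{QVI}
\begin{align}
&V_i=h_i &&\text{in }\partial S,\label{QVIa}\\
&\mm_iV_i-V_i\le0 &&\text{in }S,\label{QVIb}\\
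&\hh_iV_i-V_i=0 &&\text{in }S\setminus\dd_j,\label{QVIc}\\
&\max\{\aaa V_i-\rho_iV_i+f_i,\ \mm_iV_i-V_i\}=0 &&\text{in }\dd_j.\label{QVId}
\end{align}
\end{subequations}
By \eqref{QVIb}, the set in \eqref{QVIc} is $\{\mm_jV_j=V_j\}$. Second derivatives need not exist on $\partial\dd_i$, so \eqref{QVId} and the bound in (iii) below are imposed off this set.

\subsection{Statement and proof}
\label{ssec:proof}

\begin{thm}[{\cite[Thm.~3.3]{ABCCV}}]\label{thm:ver}
Let $V_1,V_2:\overline S\to\rr$ satisfy \eqref{delta}, and suppose that for $i\in\{1,2\}$:
\begin{itemize}
\item[(i)] $V_i$ solves \eqref{QVI};
\item[(ii)] $V_i\in C^2(\dd_j\setminus\partial\dd_i)\cap C^1(\dd_j)\cap C(\overline S)$, with polynomial growth;
\item[(iii)] $\partial\dd_i$ is locally the graph of a Lipschitz function, and the derivatives of $V_i$ up to order two are locally bounded near $\partial\dd_i$.
\end{itemize}
Let $x\in S$ and $\vphi_i^*=(\dd_i,\delta_i)$. If $(\vphi_1^*,\vphi_2^*)\in\Phi_x$, then this pair is a Nash equilibrium and $J^i(x;\vphi_1^*,\vphi_2^*)=V_i(x)$ for $i\in\{1,2\}$.
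\end{thm}

Notice that the sets $\dd_i$ are open, since the $\vphi_i^*$ are strategies. From now on we fix $i$ and write $V,f,\rho,g_k$ for $V_i,f_i,\rho_i,g^i_k$. Assumption (iii) is used only in the following deterministic lemma.

\begin{lemma}\label{lem}
Under the assumptions of Theorem \ref{thm:ver}, for each compact $K\subseteq\dd_j$ and each $\eps>0$ there is $w\in C^2_c(\rr^d)$ such that
\[
|w-V|\le\eps\quad\text{and}\quad\aaa w-\rho w+f\le\eps\qquad\text{in }K.
\]
\end{lemma}

\begin{proof}
We first check that $D^2V$ is the weak Hessian of $V$ in $\dd_j$. This is a local statement, clear away from $\partial\dd_i$. Around a point of $\partial\dd_i\cap\dd_j$, take a ball $B\subseteq\dd_j$ in which $D^2V$ is bounded and, in suitable coordinates $(y',y_d)$, the set $\partial\dd_i$ is the graph $y_d=\gamma(y')$ of an $L$-Lipschitz function. A line with direction $e$, where $|e_d|>L|e'|$, meets the graph at most once. Thus the graph is Lebesgue-null, and along such a line $\nabla V$ is continuous, with a bounded continuous derivative except at one point at most. Integrating by parts on these lines, we get
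\[
\int_B\nabla V\,\partial_e\chi\,dy=-\int_B(D^2V\,e)\,\chi\,dy,\qquad\chi\in C^\infty_c(B).
\]
Both sides are linear in $e$, and the directions considered span $\rr^d$. The claim follows.

Now let $K'\subseteq\dd_j$ be a compact neighbourhood of $K$, and let $w=\eta_r*(V\ind_{K'})$, where $\eta_r$ is a smooth probability density supported in $B(0,r)$. For small $r$ we have $|w-V|\le\eps$ in $K$ and, differentiating the convolution,
\[
(\aaa w-\rho w+f)(z)=\int Q(z,y)\,\eta_r(z-y)\,dy,\qquad z\in K,
\]
where
\[
Q(z,y)=b(z)\cdot\nabla V(y)+\tfrac12\tr\big(\sigma\sigma^t(z)D^2V(y)\big)-\rho V(y)+f(z).
\]
By \eqref{QVId}, $Q(y,y)\le0$ for almost every $y\in K'$. In $K'$, the functions $\nabla V,D^2V$ are bounded and $b,\sigma,f$ are uniformly continuous. So, for small $r$, we have $Q(z,y)\le Q(y,y)+\eps\le\eps$ for every $z\in K$ and almost every $y\in B(z,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ver}]
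Consider an $x$-admissible pair in which player $j$ uses $\vphi_j^*$. It suffices to show that $\eee[\Pi^i]\le V(x)$, with equality if player $i$ uses $\vphi_i^*$. Set $G_{0-}=V(x)$ and
\[
G_t=e^{-\rho t}V(X_t)+\int_0^te^{-\rho s}f(X_s)\,ds+\sum_{k\ge1:\ \tau_k\le t}e^{-\rho\tau_k}g_k,\qquad0\le t<\tau_S .
\]
The sum is finite, and $G$ is continuous on each interval $[\tau_k,\tau_{k+1}[$. By admissibility and the polynomial growth of $V$,
\begin{equation}\label{dom}
\sup_{t<\tau_S}|G_t|\in L^1(\Omega),\qquad\qquad G_{\tau_S-}=\Pi^i .
\end{equation}
For the second relation, use $V\in C(\overline S)$ and \eqref{QVIa} if $\tau_S<\infty$, and the boundedness of the path if $\tau_S=\infty$.

\medskip
\textit{Step 1: $G$ does not jump upwards.} If $m_k=i$, then \eqref{delta} and \eqref{QVIb} give
\[
V(x_k)+g_k\le\mm_iV(y_k)\le V(y_k).
\]
If $m_k=j$, then $\zeta_k=\delta_j(y_k)$ and $y_k\in S\setminus\dd_j$ by \eqref{rules}, so \eqref{QVIc} gives
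\[
V(x_k)+g_k=\hh_iV(y_k)=V(y_k).
\]
Since $y_{k+1}=x_k$ for two simultaneous interventions, we obtain
\begin{equation}\label{jump}
G_t-G_{t-}=e^{-\rho t}\sum_{k\ge1:\ \tau_k=t}\big(V(x_k)+g_k-V(y_k)\big)\le0,\qquad0\le t<\tau_S .
\end{equation}

\textit{Step 2: between interventions, $G$ does not increase in mean.} Write $\Delta(\alpha,\beta)=(G_{\beta-}-G_\alpha)\ind_{\{\alpha<\beta\}}$. We claim that
\begin{equation}\label{period}
\eee[\Delta(\tau_k,\tau_{k+1})]\le0,\qquad k\ge0 .
\end{equation}
For $u>0$ and a compact set $K\subseteq\dd_j$, consider the stopping times
\[
\alpha=(\tau_k+u)\wedge\tau_{k+1},\qquad\beta=\inf\{s\ge\alpha:X_s\notin K\}\wedge\tau_{k+1}.
\]
On $[\alpha,\beta[$ the process $X$ solves \eqref{SDE} and stays in $K$. Take $w$ as in Lemma \ref{lem}. Replacing $V$ by $w$ at the two endpoints and applying It\^o's formula to $e^{-\rho s}w(X_s)$, we find
\begin{equation}\label{ito}
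\Delta(\alpha,\beta)\le2\eps+\int_\alpha^\beta e^{-\rho s}(\aaa w-\rho w+f)(X_s)\,ds
+\int_\alpha^\beta e^{-\rho s}(\nabla w^t\sigma)(X_s)\,dW_s .
\end{equation}
The first integral is at most $\eps/\rho$. The second has mean zero, because $\nabla w^t\sigma$ is bounded and $\rho>0$. As $\eps$ is arbitrary, $\eee[\Delta(\alpha,\beta)]\le0$.

Let $K$ increase to $\dd_j$ through the sets $\{y:|y|\le n,\ \dist(y,\rr^d\setminus\dd_j)\ge1/n\}$. By \eqref{rules}, $X([\alpha,t])$ is a compact subset of $\dd_j$ whenever $\alpha\le t<\tau_{k+1}$, so that $\beta\uparrow\tau_{k+1}$. Then let $u\downarrow0$, so that $\alpha\downarrow\tau_k$. By \eqref{dom}, dominated convergence applies to both limits and gives \eqref{period}.

\medskip
\textit{Step 3: $\eee[\Pi^i]\le V(x)$.} The increment of $G$ before $\tau_n$ is the sum of its jumps and of its increments between interventions. Hence, by \eqref{jump},
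\begin{equation}\label{sum}
G_{\tau_n-}\le V(x)+\sum_{k=0}^{n-1}\Delta(\tau_k,\tau_{k+1}),
\end{equation}
and \eqref{period} gives $\eee[G_{\tau_n-}]\le V(x)$. Since $\tau_n\uparrow\tau_S$, the claim follows from \eqref{dom} and dominated convergence.

\medskip
\textit{Step 4: equality when player $i$ uses $\vphi_i^*$.} If $m_k=i$, we now have $\zeta_k=\delta_i(y_k)$ and $y_k\in S\setminus\dd_i$, so \eqref{jump} and \eqref{sum} are equalities. Between interventions, $X$ stays in $\dd_1\cap\dd_2$. In this open set $V$ is $C^2$ by (ii), and $\aaa V-\rho V+f=0$ by \eqref{QVId}. In Step 2 we may therefore replace $\dd_j$ by $\dd_1\cap\dd_2$ and choose $w\in C^2_c(\rr^d)$ equal to $V$ near $K$. Then \eqref{ito} is an equality with $\eps=0$, and its first integral vanishes. So \eqref{period} is an equality too, and Step 3 yields $\eee[\Pi^i]=V(x)$.
\end{proof}

\section{An example with a degenerate diffusion}
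\label{sec:example}

This section is not needed for the proof. It shows that, under the assumptions of Theorem \ref{thm:ver}, the controlled process can spend all its time where $V_i$ has no second derivative.

Let $S=\rr$, $b=0$ and $\sigma(y)=\sin(\pi y)$, so that the uncontrolled process does not move from $0$ or from $1$. For both players take $\rho_i=1$, $Z_i=\{0\}$, $\Gamma^i\equiv1$, $\phi_i\equiv-1$ and $\psi_i\equiv0$. Finally, let
\[
f_1(y)=\big(y^2-\sin^2(\pi y)\big)\ind_{\{y>0\}},\qquad f_2=0,\qquad
V_1(y)=(y^+)^2,\qquad V_2=0 .
\]
Then $\mm_1V_1=0$, $\mm_2V_2=-1$ and $\hh_2V_2=0$, so that $\dd_1=\,]0,\infty[$ and $\dd_2=\rr$. Moreover, $\aaa V_i-V_i+f_i=0$ in $\rr\setminus\{0\}$, and (i)--(iii) hold. Starting from $x=0$, under $(\vphi_1^*,\vphi_2^*)$ player 1 moves the state to $1$ at once, and it stays there. This pair is admissible, hence a Nash equilibrium.

If player 1 deviates to $\cc_1=\rr$, the pair is still admissible and $X\equiv0\in\partial\dd_1$. Along this path $V_1''$ does not exist, and convergence of generators away from $\partial\dd_1$ gives no information. Lemma \ref{lem} applies with $K=\{0\}$ as with any other compact set.

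\section{Conclusions}
\label{sec:concl}

The verification theorem of \cite{ABCCV} follows from a one-sided smoothing estimate and from adding up the increments of one process. No ellipticity or occupation-time condition is involved. The proof also isolates the role of assumption (iii): it serves only to show that $V_i\in W^{2,\infty}_{\mathrm{loc}}(\dd_j)$ and that $\aaa V_i-\rho_iV_i+f_i\le0$ almost everywhere in $\dd_j$. It can be replaced by these two properties without any other change.

\begin{thebibliography}{99}

\bibitem{ABCCV}
R.~A\"id, M.~Basei, G.~Callegaro, L.~Campi, T.~Vargiolu, \emph{Nonzero-sum stochastic differential games with impulse controls: a verification theorem with applications}, Math. Oper. Res. 45 (2020); arXiv:1605.00039.

\bibitem{AidBenAjmia}
R.~A\"id, L.~Ben Ajmia, M.~Ga\"igi, M.~Mnif, \emph{Nonzero-sum stochastic impulse games with an application in competitive retail energy markets}, arXiv:2112.10213.

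\bibitem{BaseiCaoGuo}
M.~Basei, H.~Cao, X.~Guo, \emph{Nonzero-sum stochastic games and mean-field games with impulse controls}, Math. Oper. Res. 47 (2022); arXiv:1901.08085.

\bibitem{CaiDeAngelis}
C.~Cai, T.~De Angelis, \emph{A change of variable formula with applications to multi-dimensional optimal stopping problems}, arXiv:2104.05835.

\bibitem{CampiDeSantis}
L.~Campi, D.~De Santis, \emph{Nonzero-sum stochastic differential games between an impulse controller and a stopper}, J. Optim. Theory Appl. 186 (2020); arXiv:1904.00059.

\bibitem{Christensen}
S.~Christensen, \emph{On the solution of general impulse control problems using superharmonic functions}, Stochastic Process. Appl. 124 (2014); arXiv:1304.3578.

\bibitem{DeAngelis}
T.~De Angelis, \emph{Optimal dividends with partial information and stopping of a degenerate reflecting diffusion}, Finance Stoch. 24 (2020); arXiv:1805.12035.

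\bibitem{FlemingSoner}
W.~H.~Fleming, H.~M.~Soner, \emph{Controlled Markov Processes and Viscosity Solutions}, 2nd ed., Springer, 2006.

\bibitem{Oksendal}
B.~{\O}ksendal, \emph{Stochastic Differential Equations}, 6th ed., Springer, 2003.

\bibitem{OksendalSulem}
B.~{\O}ksendal, A.~Sulem, \emph{Applied Stochastic Control of Jump Diffusions}, 2nd ed., Springer, 2007.

\end{thebibliography}

\end{document}
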